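\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\Et}{\widetilde{E_I^\circ}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{On the self-duality of the motivic nearby fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic nearby fiber, Grothendieck group of varieties, duality}
\subjclass{14E18, 32S30}
\begin{abstract}
We give a short proof of Bittner's formula for the relative dual of the
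motivic nearby fiber. Using a single regular fan, we write the nearby
fiber, with its monodromy action, as an alternating sum of smooth
varieties which all have the same dimension and are proper over the zero
locus. The formula then holds term by term. The argument also works in
the presence of a group action.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a non-zero function with zero locus $X_0$ on a smooth connected
variety $X$ of dimension $d$. The \emph{motivic nearby fiber} $\psi_f$ of
Denef and Loeser is an element of a localized equivariant Grothendieck
group of varieties over $X_0$. This group carries a duality $\D_{X_0}$,
which multiplies the class of a smooth $n$-dimensional variety, proper
over $X_0$, by $\LL^{-n}$, where $\LL$ is the class of the affine line.
Bittner has shown in \cite[Theorem~6.1]{Bittner} that
$\D_{X_0}\psi_f=\LL^{1-d}\psi_f$.

Her proof expresses $\psi_f$ through normalized cyclic coverings of the
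closed strata of an embedded resolution. These coverings are singular, and
the work lies in finding their duals. It takes a duality theorem for
simplicial toric varieties, which is deduced from the Dehn--Sommerville
equations by two inductions, a comparison of the normalizations over
different strata, and a descent along finite \'etale coverings
\cite[Sections~3--5]{Bittner}. Later work on this duality by Forey
\cite{Forey} and Burke \cite{Burke} also passes through singular toric
varieties.

We need none of these steps, because we never dualize a singular variety.
We resolve the cyclic covering $s^N=f$ by subdividing one cone, and show
that $\psi_f$ is an alternating sum of products of projective spaces with
the closed strata of this resolution. Every term is smooth of dimension
$d-1$ and proper over $X_0$, so the theorem follows from the definition of
$\D_{X_0}$. The combinatorics is reduced to the binomial theorem and the
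Euler characteristic of an open cell. We take for granted basic toric
geometry and the two facts which give the statement its meaning: the
formula of Denef and Loeser for $\psi_f$, and the existence of $\D_{X_0}$.

The individual ideas are known. Resolving a cyclic base change by
subdividing cones goes back to \cite{KKMS}, although we do not need the
semistable reduction theorem proved there. The Euler characteristic count
is the one in Steenbrink's proof of \cite[Theorem~5]{Steenbrink}, which is
the closest precursor of our argument; it is also used by Nicaise and
Shinder \cite[Appendix~A]{NS}. Alternating sums of strata times projective
spaces occur in Bittner's proof, with singular strata, and for normal
crossings divisors in \cite[Chapter~11]{PS} and \cite{Burke}. Our
smoothness argument is that of Kleiman's transversality theorem
\cite{Kleiman}. Our contribution is to combine these into a direct proof,
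relative to $X_0$ and with the monodromy action.

The proof occupies Sections~\ref{toric}--\ref{dual}. In the last section
we apply it to the equivariant nearby cycle morphism, whose behavior under
duality was left open in \cite[Section~8]{Bittner}.

\subsection*{Conventions:}
We work over an algebraically closed field $k$ of characteristic zero.
Varieties are reduced $k$-schemes of finite type. The empty variety counts
as smooth of every dimension. We write $|\sigma|$ for the dimension of a
cone $\sigma$.

\section{Grothendieck groups and the motivic nearby fiber}
Here we set up the notation, which is essentially that of \cite{Bittner}.

\subsection{Grothendieck groups of varieties}
An action of $\muh=\varprojlim\mu_n$ is \emph{good} if it factors through
some $\mu_n$ and each orbit lies in an affine open subset. For a variety
$S$ with trivial action, consider the abelian group generated by the
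classes $[B]_S$ of $S$-varieties with good $\muh$-action, with the
relations
$$[B]_S=[B']_S+[B-B']_S,\qquad [\PP(F)]_S=[\PP^n\times B]_S.$$
Here $B'\subset B$ is closed and invariant, $F$ is an equivariant vector
bundle of rank $n+1$ on $B$, and $\muh$ acts trivially on $\PP^n$.
Inverting $\LL$ gives the group $\M_S^{\muh}$.

If $L$ is an equivariant line bundle on $B$, the complement $L^\times$ of
its zero section is $\PP(L\oplus\mathcal{O}_B)$ minus two disjoint
invariant sections. Hence
\begin{equation}\label{punctured}
[L^\times]_S=(\LL-1)[B]_S.
\end{equation}

The \emph{duality} $\D_S$, constructed in \cite{Euler}, is an additive
endomorphism of $\M_S^{\muh}$ with $\D_S\LL=\LL^{-1}\D_S$ and
\begin{equation}\label{duality}
\D_S[B]_S=\LL^{-n}[B]_S
\end{equation}
whenever $B$ is smooth of pure dimension $n$ and proper over $S$.

\subsection{The motivic nearby fiber}\label{nearby}
Let $X$, $f$ and $d$ be as in the introduction. Fix an embedded resolution
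$h:Y\longrightarrow X$ of $X_0$. Thus $Y$ is smooth, $h$ is proper and an
isomorphism outside $X_0$, and the divisor $\sum_{i=1}^r m_iE_i$ of $fh$
has simple normal crossings. For $I\subseteq\{1,\dots,r\}$ let
$E_I^\circ$ be the set of points which lie on $E_i$ exactly for $i\in I$.
If $I\ne\emptyset$, let $m_I=\gcd(m_i)_{i\in I}$.

A \emph{chart} is an open subset $U\subseteq Y$ together with equations
$x_1,\dots,x_r$ for $E_1,\dots,E_r$ on $U$ (so $x_i$ is a unit if $E_i$
misses $U$). On a chart we have $fh=u\prod_{i=1}^r x_i^{m_i}$ with a unit
$u$. On the overlap of two charts there are unique units $\eta_i$ with
\begin{equation}\label{change}
x_i'=\eta_ix_i,\qquad u'=u\prod_{i=1}^r\eta_i^{-m_i}.
\end{equation}
For $I\neq\emptyset$ the covering $\Et$ of $E_I^\circ$ is obtained by
gluing the varieties
\begin{equation}\label{cover}
\Bigl\{(z,y)\in\Gm\times(U\cap E_I^\circ)\;\Big|\;
z^{m_I}\,u(y)\prod_{j\notin I}x_j(y)^{m_j}=1\Bigr\}
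\end{equation}
along $z'=z\prod_{i\in I}\eta_i^{m_i/m_I}$. The group $\muh$ acts on it
through $\mu_{m_I}$, by multiplication on $z$. By
\cite[3.3.1 and 3.5.3]{DL}, the motivic nearby fiber is
\begin{equation}\label{psi}
\psi_f=\sum_{I\ne\emptyset}(1-\LL)^{|I|-1}[\Et]_{X_0}\in\M_{X_0}^{\muh}.
\end{equation}

\section{A toric resolution}\label{toric}
In this section we resolve the model covering
$s^N=a_0a_1^{m_1}\dotsm a_r^{m_r}$, where $N$ is a common multiple of the
$m_i$ and $a_0$ is invertible. All toric facts we use can be found in
\cite[Chapter~I]{KKMS} or \cite[Sections~2.1, 2.4, 2.6 and 3.1]{Fulton}.

Let $A=\Gm\times\A^r$, with coordinates $a_0,a_1,\dots,a_r$. It is the
toric variety of the cone spanned by $e_1,\dots,e_r$ in $\R^{1+r}$, whose
standard basis we call $e_0,\dots,e_r$. Let $T=\Gm^{1+r}$, with
coordinates $s,t_1,\dots,t_r$ and character lattice $M$. We let $T$ act on
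$A$ through the isogeny
$$\rho(s,t_1,\dots,t_r)=
\Bigl(s^N\prod_{i=1}^r t_i^{-m_i},\,t_1,\dots,t_r\Bigr).$$
The orbits are the sets $A_I$ on which $a_i$ vanishes exactly for
$i\in I$, where $I\subseteq\{1,\dots,r\}$.

On cocharacters, $\rho$ induces an automorphism of $\R^{1+r}$ which sends
$v_i=e_i+\frac{m_i}{N}e_0$ to $e_i$ for $1\le i\le r$. Let $C$ be the cone
spanned by all the $v_i$, and $C_I$ the face spanned by those with
$i\in I$. Choose a subdivision of $C$ into a regular fan $\Sigma$, that
is, a finite fan whose cones are spanned by parts of bases of $\Z^{1+r}$.
Let $W$ be the associated $T$-toric variety. Since $C$ is the preimage of
the cone of $A$, the isogeny $\rho$ extends to a proper equivariant
morphism $W\longrightarrow A$. The orbits of $W$ are the
$O_\sigma=\Spec k[\sigma^\perp\cap M]$ with $\sigma\in\Sigma$. The closure
$$V_\sigma=\bigsqcup_{\tau\supseteq\sigma}O_\tau$$
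of $O_\sigma$ is smooth of dimension $1+r-|\sigma|$.

Let $\Sigma_I$ be the set of cones in $\Sigma$ whose relative interior
lies in that of $C_I$. The $\Sigma_I$ with $I\ne\emptyset$ partition
$\Sigma-\{0\}$. The relative interiors of the cones in $\Sigma_I$ are open
cells which partition an open cell of dimension $|I|$. Taking Euler
characteristics with compact supports, we get
\begin{equation}\label{euler}
\sum_{\sigma\in\Sigma_I}(-1)^{|\sigma|}=(-1)^{|I|}.
\end{equation}

For $I\ne\emptyset$ we put
$$P_I=\Bigl\{(z,a)\in\Gm\times A_I\;\Big|\;
z^{m_I}a_0\prod_{j\notin I}a_j^{m_j}=1\Bigr\},\qquad
\chi_I=s^{-N/m_I}\prod_{i\in I}t_i^{m_i/m_I}.$$
The torus $T$ acts on $P_I$, on $z$ through $\chi_I$ and on $a$ through
$\rho$.

\begin{lem}\label{orbits}
For $I\neq\emptyset$ and $\sigma\in\Sigma_I$ there is a $T$-equivariant
isomorphism $O_\sigma\cong P_I\times\Gm^{|I|-|\sigma|}$ over $A$, where
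$T$ acts on each factor $\Gm$ through a character.
\end{lem}

\begin{proof}
A character $s^b\prod t_i^{b_i}$ is orthogonal to $C_I$ if and only if
$bm_i+Nb_i=0$ for all $i\in I$. These equations have integer solutions
$b_i$ exactly when $N/m_I$ divides $b$. So $\chi_I$ and the $t_j$ with
$j\notin I$ form a basis of $C_I^\perp\cap M$. This lattice is saturated
of corank $|I|-|\sigma|$ in $\sigma^\perp\cap M$. Hence we can add
$|I|-|\sigma|$ characters to get a basis of $\sigma^\perp\cap M$, that is,
coordinates on the torus $O_\sigma$.

The morphism $O_\sigma\longrightarrow A$ is given by $a_i=0$ for
$i\in I$, by $a_j=t_j$ for $j\notin I$, and by
$$a_0=s^N\prod_{i=1}^rt_i^{-m_i}
=\chi_I^{-m_I}\prod_{j\notin I}t_j^{-m_j}.$$
Therefore $z=\chi_I$ and the added characters give the isomorphism.
\end{proof}

\section{Smooth varieties over the zero locus}\label{pullback}
We now transfer the toric picture to $Y$. Each chart gives a morphism
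$$\phi=(u,x_1,\dots,x_r):U\longrightarrow A,$$
and $\phi^{-1}(A_I)=U\cap E_I^\circ$ as schemes.
Formula~\eqref{change} says that on an overlap $\phi'=\eta\cdot\phi$,
where $\eta=(1,\eta_1,\dots,\eta_r):U\cap U'\longrightarrow T$. The
$\eta$ form a cocycle, because the $\eta_i$ are unique.

\begin{defi}
Let $V$ be a $T$-variety with an equivariant morphism to $A$. We denote by
$V^Y$ the $Y$-scheme obtained by gluing the $U\times_AV$, for all charts,
along $(y,v)\mapsto(y,\eta(y)v)$. We let $\zeta\in\mu_N$ act on $V^Y$ by
letting $(\zeta^{-1},1,\dots,1)\in T$ act on $V$. For $\sigma\in\Sigma$ we
set $Z_\sigma=V_\sigma^Y$ and $Z_\sigma^\circ=O_\sigma^Y$.
\end{defi}

The action is well defined, as $(\zeta^{-1},1,\dots,1)$ lies in the kernel
of $\rho$ and $T$ is commutative. It is good on $Z_\sigma$, as $V_\sigma$
is covered by $T$-invariant affine open subsets. The orbit decomposition
of $V_\sigma$ gives a decomposition into invariant locally closed subsets
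\begin{equation}\label{strata}
Z_\sigma=\bigsqcup_{\tau\supseteq\sigma}Z_\tau^\circ.
\end{equation}

\begin{lem}\label{smooth}
For $\sigma\ne0$ the scheme $Z_\sigma$ is smooth of pure dimension
$d-|\sigma|$ and proper over $X_0$.
\end{lem}

\begin{proof}
Fix a chart and consider $\alpha:T\times U\longrightarrow A$,
$(g,y)\mapsto g\phi(y)$. Let $y\in U\cap E_I^\circ$, where $I$ may be
empty. The image of the differential of $\alpha$ at $(1,y)$ contains the
tangent space to the orbit $A_I$. It also surjects onto the normal space
of $A_I$, because the $dx_i$ with $i\in I$ are linearly independent at
$y$. By equivariance the differential is surjective everywhere, so
$\alpha$ is smooth of relative dimension $d$.

The map $(g,y,v)\mapsto(g,y,gv)$ identifies $T\times(U\times_AV_\sigma)$
with the base change of $\alpha$ to $V_\sigma$, which is smooth of pure
dimension $d+1+r-|\sigma|$. Hence $U\times_AV_\sigma$ is smooth of pure
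dimension $d-|\sigma|$.

As $V_\sigma$ is proper over $A$, the variety $Z_\sigma$ is proper over
$Y$, and so over $X$. It maps to $X_0$, because $a_1\dotsm a_r$ vanishes
on $V_\sigma$ for $\sigma\neq0$.
\end{proof}

\begin{lem}\label{class}
For $I\ne\emptyset$ and $\sigma\in\Sigma_I$ we have
$[Z_\sigma^\circ]_{X_0}=(\LL-1)^{|I|-|\sigma|}[\Et]_{X_0}$.
\end{lem}

\begin{proof}
The fiber product $U\times_AP_I$ is the variety~\eqref{cover}. The gluing
multiplies $z$ by $\chi_I(\eta)=\prod_{i\in I}\eta_i^{m_i/m_I}$, and
$\zeta\in\mu_N$ multiplies $z$ by $\zeta^{N/m_I}$. So $P_I^Y=\Et$,
including the $\muh$-action.

Now consider one of the factors $\Gm$ in Lemma~\ref{orbits}, with
character $\chi$. The gluing multiplies it by $\chi(\eta)$, and $\mu_N$
acts on it by scalars. Thus $Z_\sigma^\circ$ is the fiber product over
$\Et$ of $|I|-|\sigma|$ equivariant line bundles with their zero sections
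removed. We apply Formula~\eqref{punctured} to each of them in turn.
\end{proof}

\section{The dual of the motivic nearby fiber}\label{dual}
We keep the notation of the previous sections.

\begin{thm}\label{main}
In $\M_{X_0}^{\muh}$ we have
\begin{equation}\label{formula}
\psi_f=\sum_{0\ne\sigma\in\Sigma}(-1)^{|\sigma|-1}
[\PP^{|\sigma|-1}\times Z_\sigma]_{X_0},
\end{equation}
and consequently $\D_{X_0}\psi_f=\LL^{1-d}\psi_f$.
\end{thm}

\begin{proof}
For $n\ge1$ the identity
$$\sum_{j=1}^n(-1)^{j-1}\binom nj(1+q+\dots+q^{j-1})=(1-q)^{n-1}$$
holds in $\Z[q]$, as one sees by multiplying by $1-q$ and using the
binomial theorem. A regular cone of dimension $n$ has $\binom nj$ faces of
dimension $j$. So by~\eqref{strata} the right hand side
of~\eqref{formula} equals
\begin{alignat*}{2}
&\sum_{\tau\ne0}\,[Z_\tau^\circ]_{X_0}
 \sum_{0\ne\sigma\subseteq\tau}(-1)^{|\sigma|-1}[\PP^{|\sigma|-1}]\\
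&\quad=\sum_{\tau\ne0}(1-\LL)^{|\tau|-1}[Z_\tau^\circ]_{X_0}\\
&\quad=\sum_{I\ne\emptyset}(1-\LL)^{|I|-1}[\Et]_{X_0}
 \sum_{\tau\in\Sigma_I}(-1)^{|I|-|\tau|}
 &\quad&\text{by Lemma~\ref{class}}\\
&\quad=\psi_f&&\text{by \eqref{euler} and \eqref{psi}.}
\end{alignat*}
By Lemma~\ref{smooth} each $\PP^{|\sigma|-1}\times Z_\sigma$ is smooth of
pure dimension $d-1$ and proper over $X_0$. By~\eqref{duality}, $\D_{X_0}$
therefore multiplies every term of~\eqref{formula} by $\LL^{1-d}$.
\end{proof}

\begin{rem}\label{general}
The right hand sides of \eqref{psi} and \eqref{formula} already agree
before $\LL$ is inverted. We have also not used that the $E_i$ are
irreducible or that $X$ is connected, only that they are smooth and
equidimensional.
\end{rem}

\section{The equivariant nearby cycle morphism}
We end with an application, for which we adopt the equivariant setting of
\cite[Sections~3, 7 and 8]{Bittner}. Let $G=H\times H'\times\muh^l$, with
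$H$ and $H'$ finite. Let $S$ be a variety with a good $G$-action such that
$H$ acts freely and the other factors act trivially, and let $g$ be an
invariant function on $S$ with zero locus $S_0$. The groups $\M_S^G$ and
$\M_{S_0}^{G\times\muh}$ then carry dualities which
satisfy~\eqref{duality}. The first is generated over $\Z[\LL,\LL^{-1}]$ by
the classes of proper equivariant morphisms $p:X\longrightarrow S$, where
$X$ is smooth and $G$ is transitive on its components. Bittner's
\emph{nearby cycle morphism}
$\Psi_g:\M_S^G\longrightarrow\M_{S_0}^{G\times\muh}$ is
$\Z[\LL,\LL^{-1}]$-linear and sends such a class to the image of
$\psi_{gp}$ over $S_0$. She proved the following for trivial $G$.

\begin{prop}
We have $\D_{S_0}\Psi_g=\LL\Psi_g\D_S$ on $\M_S^G$.
\end{prop}

\begin{proof}
It suffices to evaluate both sides on a generator $[X]_S$. Let $f=gp$ and
$d=\dim X$. If $f=0$, both sides vanish. Otherwise $f$ is non-zero on
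every component of $X$, and we choose an equivariant embedded resolution
$Y$ of $X_0$, projective over $X$. After blowing up the strata of the zero
divisor in order of increasing dimension, distinct components of this
divisor in the same $G$-orbit are disjoint. Let $E_1,\dots,E_r$ be the
unions of the components in the various orbits. These are smooth invariant
divisors, so $G$ permutes the charts and acts on $\Et$ by transport of
structure. The equivariant formula for $\psi_f$ in
\cite[Section~7]{Bittner} then takes the form~\eqref{psi}.

In the same way $G$ acts on the $Z_\sigma$, preserving~\eqref{strata} and
commuting with $\mu_N$, and it acts linearly on the line bundles in the
proof of Lemma~\ref{class}. The action on $Z_\sigma$ is good, since
$Z_\sigma$ is covered by invariant open subsets which are affine over $Y$.
In view of Remark~\ref{general}, the proof of~\eqref{formula} is thus
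valid in $\M_{X_0}^{G\times\muh}$. As $X_0$ is proper over $S_0$,
Formula~\eqref{duality} gives
$\D_{S_0}\Psi_g[X]_S=\LL^{1-d}\Psi_g[X]_S=\LL\Psi_g\D_S[X]_S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Euler}
F.~Bittner, \emph{The universal Euler characteristic for varieties of
characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem{Bittner}
F.~Bittner, \emph{On motivic zeta functions and the motivic nearby fiber},
Math. Z. \textbf{249} (2005), 63--83. We follow the numbering of
arXiv:math/0307033.

\bibitem{Burke}
A.~Burke, \emph{Involution on the graded Grothendieck ring of varieties
and $\mathbb{D}$-singularities}, arXiv:2508.17587.

\bibitem{DL}
J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of algebraic
varieties}, European Congress of Mathematics, Vol.~I (Barcelona, 2000),
Progr. Math. 201, Birkh\"auser, 2001, 327--348.

\bibitem{Forey}
A.~Forey, \emph{Virtual rigid motives of semi-algebraic sets},
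arXiv:1706.07233.

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud.
131, Princeton University Press, 1993.

\bibitem{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal
embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Kleiman}
S.~Kleiman, \emph{The transversality of a general translate}, Compositio
Math. \textbf{28} (1974), 287--297.

\bibitem{NS}
J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and degeneration
of stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem{PS}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Ergeb. Math.
Grenzgeb. (3) 52, Springer, 2008.

\bibitem{Steenbrink}
J.~Steenbrink, \emph{Motivic Milnor fibre for nondegenerate function germs
on toric singularities}, arXiv:1310.6914.

\end{thebibliography}
\end{document}
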